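\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\del}[2]{{#1}{\upharpoonright}_{#2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pat}{Pat}
\DeclareMathOperator{\gPat}{gPat}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Cp}[1]{\Comp^{(#1)}}
\newcommand{\gP}[1]{\gPat^{(#1)}}
\newcommand{\PGL}{\mathit{PGL}}
\newcommand{\PSL}{\mathit{PSL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
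\setlist[enumerate]{label=\upshape{(\roman*)}}

\begin{document}

\title[Pattern involvement and sliding puzzles]{Pattern involvement, sliding puzzles, \\ and the levels of group classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $G$ be a subgroup of $S_n$. For each $m \geq n$, the $m$-permutations whose $n$-patterns all lie in $G$ form a group. Lehtonen determined these groups for several families of groups $G$, and he bounded them for arbitrary intransitive and imprimitive $G$. We determine them for all $G$ and all $m$, using Wilson's theorem on sliding puzzles. We also list the groups that occur. For $m = n+1$ they are governed by binary linear codes, and there are $2^{n^2/64 + O(n)}$ of them. For $m \geq n+2$ each is generated by the adjacent transpositions, natural cycle and descending permutation that it contains. Finally, we find the exact level at which these groups become stable, and we answer Lehtonen's question on primitive groups.
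\end{abstract}

\maketitle

\section{Introduction}

A permutation can be read as a function or as a string. The first reading leads to permutation groups and the second to permutation patterns. The two meet in the observation that a pattern of a product is a product of patterns of the factors. It follows that for a subgroup $G$ of $S_n$ and for $m \geq n$, the set $\Cp{m} G$ of $m$-permutations having all their $n$-patterns in $G$ is a subgroup of $S_m$ \cite{LehPos}.

Atkinson and Beals \cite{AtkBea} showed that a permutation class whose levels are groups eventually follows one of a few stable sequences. Lehtonen \cite{Leh} posed the finer problem of determining every term of
\begin{equation}\label{eq:seq}
G, \ \Cp{n+1} G, \ \Cp{n+2} G, \ \dots
\end{equation}
He solved it for alternating groups, groups containing the natural cycle, primitive groups, and certain full stabilizers of partitions. For general intransitive and imprimitive groups he obtained upper and lower bounds and left the exact description open. Other work on patterns and composition concerns products of classes \cite{Kar} and groups generated by pattern avoiding permutations \cite{BCS}; to our knowledge the problem has remained where \cite{Leh} left it.

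In this paper we solve the problem for every $G$. The method does not distinguish between intransitive, imprimitive and primitive groups. We join two points $a < b$ of $\{1, \dots, n+1\}$ by an edge if the cycle $(a \; a+1 \; \cdots \; b-1)$ belongs to $G$. Then $\Cp{n+1} G$ consists of the automorphisms of this graph that have at least one $n$-pattern in $G$. The cycles in question generate the group of the sliding puzzle on the graph, so a theorem of Wilson \cite{Wil} applies. Each block of the graph turns out to be complete, complete bipartite, a cycle, or Wilson's exceptional graph on seven vertices. What remains of the problem is a system of linear conditions over $\IF_2$.

This yields the following results.
\begin{itemize}
\item We give an explicit formula for $\Cp{n+1} G$, and a list without repetitions of the groups of this form. There are $2^{n^2/64 + O(n)}$ of them.
\item We give an explicit formula for $\Cp{n+i} G$, $i \geq 2$. This group depends only on which of $n+1$ specific permutations belong to $G$.
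\item We find the exact number of steps after which \eqref{eq:seq} becomes stable. For $n \geq 5$, Lehtonen's bounds $n-1$ (intransitive groups) and $p$ (imprimitive groups, $p$ the largest proper divisor of $n$) become $n-3$ and $p-1$, and both are attained.
\item We determine the primitive groups that contain the dihedral subgroups occurring in Lehtonen's theorem on primitive groups. This answers the question in \cite[Remark~9.13]{Leh}.
\end{itemize}
Only the last item depends on the classification of finite simple groups.

Sections~\ref{sec:patterns} and~\ref{sec:classes} fix notation and review earlier results. The graph is introduced in Section~\ref{sec:graph} and analysed in Section~\ref{sec:cycles}. Section~\ref{sec:first} contains the formula for $\Cp{n+1} G$, and Section~\ref{sec:closed} the list of these groups. Higher levels are treated in Section~\ref{sec:higher} and primitive groups in Section~\ref{sec:primitive}. Section~\ref{sec:concluding} closes with the sharp bounds.

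\section{Permutation patterns}\label{sec:patterns}

Our notation follows \cite{Leh} where possible. We write $[a,b]$ for the interval $\{a, a+1, \dots, b\}$ and $[n]$ for $[1,n]$. Permutations are composed from right to left and are written either as strings or in cycle notation. We put
\[
\iota_n := 12 \dots n, \qquad \delta_n := n \dots 21, \qquad \zeta_n := (1 \; 2 \; \cdots \; n),
\]
and $Z_n := \gen{\zeta_n}$, $D_n := \gen{\zeta_n, \delta_n}$. We call $\delta_n$ the \emph{descending permutation} and $\zeta_n$ the \emph{natural cycle.}

For $\sigma \in S_m$ and $\tau \in S_n$, the \emph{direct sum} $\sigma \oplus \tau \in S_{m+n}$ maps $i$ to $\sigma(i)$ for $i \in [m]$ and $m+i$ to $m + \tau(i)$ for $i \in [n]$. The direct sum of groups is formed elementwise. The \emph{reversal} of an interval $[a,b]$ maps $i$ to $a+b-i$ for $i \in [a,b]$ and fixes all other points. The reversal of $[1,\ell]$ in $S_n$ is denoted by $\nu^{(n)}_\ell$.

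An \emph{$n$-pattern} of $\pi \in S_m$ is a member of $S_n$ that is order-isomorphic to a subsequence of $\pi(1) \dots \pi(m)$. For $G \leq S_n$ and $H \leq S_m$ with $n \leq m$, let
\begin{align*}
\Cp{m} G &:= \{\pi \in S_m \mid \text{every $n$-pattern of $\pi$ is in $G$}\}, \\
\gP{n} H &:= \gen{\, \sigma \in S_n \mid \text{$\sigma$ is a pattern of a member of $H$} \,}.
\end{align*}

\begin{fact}[{\cite[Section~3]{LehPos}, \cite[Sections~2 and~4]{Leh}}]\label{fact:basic}
Let $G \leq S_n$, $H \leq S_m$ and $n \leq m \leq r$.
\begin{enumerate}
\item $\Cp{m} G$ is a group, and $\Cp{r} \Cp{m} G = \Cp{r} G$.
\item $\gP{n} H \leq G$ if and only if $H \leq \Cp{m} G$.
\item $\delta_m \in \Cp{m} G$ if and only if $\delta_n \in G$; $\zeta_m \in \Cp{m} G$ if and only if $\zeta_n \in G$; and $\Cp{m} G = S_m$ if and only if $G = S_n$.
\end{enumerate}
\end{fact}

By (ii), the two operators form a Galois connection. They restrict to mutually inverse bijections between the \emph{closed groups} $\Cp{m} G$ and the \emph{kernels} $\gP{n} H$.

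For $i \in [n+1]$, let $h_i \colon [n] \to [n+1] \setminus \{i\}$ be the increasing bijection. Deleting the $i$-th entry of $\pi \in S_{n+1}$ leaves the pattern $\del{\pi}{i} := h_{\pi(i)}^{-1} \pi h_i$. This gives at once the product rule (see \cite[Lemma~2.6]{LehPos})
\begin{equation}\label{eq:product}
\del{(\pi\tau)}{i} = (\del{\pi}{\tau(i)}) \, (\del{\tau}{i}).
\end{equation}

\section{Group classes}\label{sec:classes}

A \emph{permutation class} is a set of permutations closed under taking patterns. Its intersections with the sets $S_n$ are its \emph{levels,} and it is a \emph{group class} if each level is a group. For $a, b \geq 1$ with $a + b \leq n$, let $S_n^{a,b}$ be the group of permutations that preserve $[1,a]$ and $[n-b+1,n]$ and fix the remaining points.

\begin{theorem}[Atkinson, Beals \cite{AtkBea}]\label{thm:AB}
From some point on, the levels of a group class agree with one of the sequences $S_n$, $Z_n$, $D_n$, $S_n^{a,b}$, $\gen{S_n^{a,a}, \delta_n}$, where $a$ and $b$ do not depend on $n$.
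\end{theorem}

We call the groups named in this theorem \emph{stable.} For $G \leq S_n$, let $s(G)$ be the least $i \geq 0$ such that $\Cp{n+i} G$ is stable. Atkinson and Beals also described the group classes in which all levels are transitive. Lehtonen and P\"oschel \cite{LehPos} characterized the closed groups as automorphism groups of certain relations, without listing them.

The closest earlier work is \cite{Leh}. There $\Cp{n+1} G$ is found for $G = A_n$, for $\zeta_n \in G$, and for primitive $G$. It is also found when $G$ consists of all permutations fixing each block of a partition, or of all permutations preserving a partition that has no singleton block. Other groups are treated by enclosing them between groups of known behaviour. This identifies the eventual stable sequence and gives the following estimate.

\begin{theorem}[{Lehtonen \cite[Corollary~10.1]{Leh}}]\label{thm:Leh}
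Let $G \leq S_n$. If $G$ is intransitive, then $s(G) \leq n-1$. If $G$ is imprimitive and $\zeta_n \notin G$, then $s(G)$ is at most the largest proper divisor of $n$. In the remaining cases $s(G) \leq 2$.
\end{theorem}

Neither theorem is used in our proofs. Table~\ref{table:index} shows where our results are to be found.

\begin{table}[ht]
\begin{tabular}{ll}
\toprule
Problem & Result \\
\midrule
$\Cp{n+1} G$ for every $G \leq S_n$ & Theorem~\ref{thm:first} \\
\quad -- the groups that occur & Theorem~\ref{thm:closed}, Corollary~\ref{cor:count} \\
$\Cp{n+i} G$ for every $G \leq S_n$ and $i \geq 2$ & Theorem~\ref{thm:higher} \\
\quad -- the groups that occur & Corollary~\ref{cor:closed-higher} \\
The number $s(G)$ & Theorem~\ref{thm:speed}, Corollary~\ref{cor:sharp} \\
Dihedral subgroups of primitive groups & Theorem~\ref{thm:primitive} \\
\bottomrule
\end{tabular}
\medskip
\caption{Guide to the results.}\label{table:index}
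\end{table}

\section{The graph of a permutation group}\label{sec:graph}

An \emph{interval cycle} is a permutation $\zeta_{[a,b]} := (a \; a+1 \; \cdots \; b)$ with $a \leq b$. For distinct $a, b \in [n+1]$, put $\gamma(a,b) := \del{(a \; b)}{a} \in S_n$. Deleting the entry shows that
\[
\gamma(a,b) = \zeta_{[a,b-1]} \quad\text{and}\quad \gamma(b,a) = \zeta_{[a,b-1]}^{-1} \qquad (a < b).
\]

\begin{definition}
For $G \leq S_n$, let $\Gamma(G)$ be the graph on $[n+1]$ whose edges are the pairs $\{a,b\}$ with $\gamma(a,b) \in G$. Let $G^\circ$ be the subgroup generated by the interval cycles in $G$.
\end{definition}

Clearly $\Gamma(G) = \Gamma(G^\circ)$. Since $\gamma(a,a+1) = \iota_n$, every pair $\{a,a+1\}$ is an edge; we call these the \emph{path edges.} The case $b = a+1$ of the next lemma is due to Atkinson and Beals \cite[Lemma~1]{AtkBea}.

\begin{lemma}\label{lem:key}
For $\pi \in S_{n+1}$ and distinct $a, b \in [n+1]$,
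\[
(\del{\pi}{b}) \, \gamma(a,b) = \gamma(\pi(a), \pi(b)) \, (\del{\pi}{a}).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:product} with $i = a$ to both sides of $\pi \circ (a \; b) = (\pi(a) \; \pi(b)) \circ \pi$.
\end{proof}

In particular, $\delta_{n+1}$ maps $\Gamma(G)$ onto $\Gamma(\delta_n G \delta_n)$.

\begin{proposition}\label{prop:aut}
Let $G \leq S_n$ and $P := G^\circ$, and let $N$ be the normalizer of $P$ in $S_n$.
\begin{enumerate}
\item All $n$-patterns of an automorphism $\pi$ of $\Gamma(G)$ lie in a single coset $\varphi(\pi) \in N/P$, and $\varphi \colon \Aut \Gamma(G) \to N/P$ is a homomorphism.
\item $\Cp{n+1} G = \{\pi \in \Aut \Gamma(G) \mid \varphi(\pi) \subseteq G\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $\{\pi(a), \pi(a+1)\}$ is an edge, Lemma~\ref{lem:key} gives $\del{\pi}{a+1} \in P (\del{\pi}{a})$. So all patterns lie in $P\sigma$, where $\sigma := \del{\pi}{1}$. For any edge $\{a,b\}$, the lemma now gives $P \sigma \gamma(a,b) = P \sigma$, that is, $\sigma \gamma(a,b) \sigma^{-1} \in P$. These elements $\gamma(a,b)$ generate $P$, so $\sigma \in N$. By \eqref{eq:product}, $\varphi$ is a homomorphism.

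(ii) If all patterns of $\pi$ are in $G$, then Lemma~\ref{lem:key} shows that $\gamma(a,b) \in G$ if and only if $\gamma(\pi(a), \pi(b)) \in G$. Hence $\pi$ is an automorphism. The rest follows from (i), because $P \leq G$.
\end{proof}

\section{Groups generated by interval cycles}\label{sec:cycles}

Let $x$ be a vertex of a graph. With each closed walk $x = x_0, x_1, \dots, x_r = x$ we associate the product of transpositions $(x_{r-1} \; x_r) \cdots (x_0 \; x_1)$, which fixes $x$. These products form the \emph{puzzle group} at $x$, a permutation group on the other vertices. Let $\theta_0$ be the graph consisting of two vertices of degree $3$ joined by three internally disjoint paths with $1$, $2$ and $2$ inner vertices.

\begin{theorem}[Wilson \cite{Wil}]\label{thm:Wilson}
Let $\Delta$ be a finite simple $2$-connected graph that is not a cycle. If $\Delta \cong \theta_0$, then each puzzle group of $\Delta$ has order $120$. Otherwise each puzzle group is the alternating group if $\Delta$ is bipartite, and the symmetric group if it is not.
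\end{theorem}

The next lemma reads a position of the puzzle along a Hamiltonian path, so that the moves become interval cycles. Archer \cite{Arc} used this device for the $15$-puzzle.

\begin{lemma}\label{lem:puzzle}
Let $\Delta$ be a graph on $[m+1]$ that contains all path edges. Its puzzle group at $m+1$ is generated by the permutations $\gamma(a,b)$, where $\{a,b\}$ is an edge.
\end{lemma}

\begin{proof}
Let $\sigma$ be the product associated with a closed walk $x_0, \dots, x_r$ at $m+1$. The restriction of $\sigma$ to $[m]$ is $\del{\sigma}{m+1}$, which equals $\gamma(x_{r-1}, x_r) \cdots \gamma(x_0, x_1)$ by \eqref{eq:product}. Conversely, $\gamma(a,b)$ arises from the walk that follows path edges to $a$, steps to $b$, and returns along path edges.
\end{proof}

Suppose that the graph $\Delta$ of the lemma is isomorphic to $\theta_0$. It then has two edges besides the path edges; we call them its \emph{chords.} As $\theta_0$ is $2$-connected and has no cycle of length $7$, the chords are $\{1,b\}$ and $\{c,7\}$ with $1 < c < b < 7$. The three paths from $c$ to $b$ have $c-1$, $b-c-1$ and $7-b$ inner vertices. This leaves the three possibilities in Table~\ref{table:T}, which defines groups $T_1, T_2, T_3 \leq S_6$ of order $120$. These groups were found by other means in \cite[Lemma~9.9]{Leh}.

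\begin{table}[ht]
\begin{tabular}{llcl}
\toprule
Group & Chords & Centre & Nontrivial automorphisms \\
\midrule
$T_1 = \gen{\zeta_{[1,4]}, \zeta_{[2,6]}}$ & $\{1,5\}, \{2,7\}$ & $1$ & $1543276$, $1276543$, $1567234$ \\
$T_2 = \gen{\zeta_{[1,4]}, \zeta_{[3,6]}}$ & $\{1,5\}, \{3,7\}$ & $4$ & $2154376$, $6734512$, $7654321$ \\
$T_3 = \gen{\zeta_{[1,5]}, \zeta_{[3,6]}}$ & $\{1,6\}, \{3,7\}$ & $7$ & $2165437$, $5432167$, $4561237$ \\
\bottomrule
\end{tabular}
\medskip
\caption{The exceptional groups and their graphs. The \emph{centre} is the common neighbour of the two vertices of degree $3$.}\label{table:T}
\end{table}

\begin{definition}
The \emph{basic groups} are the \emph{symmetric} groups $S_m$ ($m \geq 1$), the \emph{alternating} groups $A_m$ ($m \geq 4$), the \emph{cyclic} groups $Z_m$ ($m \geq 3$), and the \emph{exceptional} groups $T_1$, $T_2$, $T_3$.
\end{definition}

Each basic group is transitive and is generated by its interval cycles. The graph $\Gamma(S_m)$ is complete. The graph $\Gamma(A_m)$ is complete bipartite, its sides being the odd and the even numbers. The graph $\Gamma(Z_m)$ is the cycle $1, 2, \dots, m+1$. The graph $\Gamma(T_i)$ is the one in Table~\ref{table:T}, since a further edge would make the puzzle group larger than $T_i$ by Theorem~\ref{thm:Wilson}. Graphs of distinct basic groups are nonisomorphic unless both groups are exceptional.

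\begin{fact}\label{fact:T}
The exceptional groups have the following properties.
\begin{enumerate}
\item $\delta_6 T_1 \delta_6 = T_3$ and $\delta_6 T_2 \delta_6 = T_2$.
\item The permutation $\nu^{(7)}_4 = 4321567$ interchanges $\Gamma(T_1)$ and $\Gamma(T_2)$.
\item An automorphism of $\Gamma(T_i)$ fixes the centre. If it is nontrivial, it fixes no other vertex of degree $2$.
\item The first automorphism in each row of Table~\ref{table:T} maps two path edges onto the two chords.
\item $T_i$ is its own normalizer in $S_6$.
\end{enumerate}
\end{fact}

Statements (i)--(iv) are read off from the table. For (v), note that a proper overgroup of $T_i$ has index at most $3$ in $S_6$. It therefore contains $A_6$ as well as a $4$-cycle, and so equals $S_6$; but $T_i$ is not normal in $S_6$.

\begin{proposition}\label{prop:blocks}
For each $G \leq S_n$ there is a unique sequence of basic groups $P_1, \dots, P_k$ such that $G^\circ = P_1 \oplus \dots \oplus P_k$. Let $n_j$ be the degree of $P_j$, and put
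\[
v_j := 1 + n_1 + \dots + n_j, \qquad I_j := [v_{j-1}, v_j - 1], \qquad B_j := [v_{j-1}, v_j],
\]
where $v_0 := 1$. Then the orbits of $G^\circ$ are $I_1, \dots, I_k$. The cut vertices of $\Gamma(G)$ are $v_1, \dots, v_{k-1}$, and its blocks have vertex sets $B_1, \dots, B_k$. The block on $B_j$ is a translate of $\Gamma(P_j)$.
\end{proposition}

\begin{proof}
Let $v_1 < \dots < v_{k-1}$ be the points $v \in [2,n]$ for which there is no edge $\{a,b\}$ with $a < v < b$. Put $v_0 := 1$ and $v_k := n+1$, and define $I_j$ and $B_j$ as above. Every edge lies within some $B_j$. Deleting an endpoint of $B_j$ leaves the subgraph on $B_j$ with a spanning path, and deleting any other point leaves two paths joined by an edge. So this subgraph is a single edge or is $2$-connected, and we have found the blocks.

For an edge $\{a,b\} \subseteq B_j$, the cycle $\gamma(a,b)$ moves only points of $I_j$. By Lemma~\ref{lem:puzzle}, $G^\circ$ is therefore the direct sum of the puzzle groups $P_j$ of the blocks. A single edge gives $S_1$. A cycle gives $Z_{n_j}$, which is $S_2$ if $n_j = 2$. A copy of $\theta_0$ gives an exceptional group. Any other block gives $S_{n_j}$ or $A_{n_j}$ by Theorem~\ref{thm:Wilson}, and in the latter case it has at least five vertices. Thus $P_j$ is basic.

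Basic groups are transitive, so the $I_j$ are the orbits of $G^\circ$, and uniqueness follows. The last statement holds because $\Gamma(G) = \Gamma(G^\circ)$.
\end{proof}

Every direct sum $P$ of basic groups satisfies $P^\circ = P$, so all sequences occur.

\section{The first level}\label{sec:first}

Let $G \leq S_n$, $P := G^\circ = P_1 \oplus \dots \oplus P_k$ and $\Gamma := \Gamma(G)$, with the notation of Proposition~\ref{prop:blocks}. Until Theorem~\ref{thm:first} we assume that $k \geq 2$. An index $j$ is \emph{inner} if $1 < j < k$, and \emph{outer} otherwise. Let $U_j$ be the interval obtained from $B_j$ by removing the cut vertices:
\[
U_1 = [1, v_1 - 1], \qquad U_j = [v_{j-1} + 1, v_j - 1] \ \ (\text{$j$ inner}), \qquad U_k = [v_{k-1} + 1, n+1].
\]

The blocks $B_j$ and $B_{j'}$ meet if and only if $\card{j - j'} \leq 1$. Hence $\Gamma$ has two kinds of automorphisms. Those of the first kind preserve every block and fix every cut vertex. They form the group $K = K_1 \times \dots \times K_k$, where $K_j$ consists of the automorphisms moving only points of $U_j$. Those of the second kind map $B_j$ to $B_{k+1-j}$ for all $j$, and each cut vertex $v_j$ to $v_{k-j}$. We call them \emph{reversing.} If there are any, they form a coset of $K$.

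\begin{lemma}\label{lem:K}
The groups $K_j$ are as follows.
\begin{enumerate}
\item If $P_j$ is symmetric, then $K_j$ consists of all permutations of $U_j$.
\item If $P_j$ is alternating, then $K_j$ consists of the permutations $\pi$ of $U_j$ with $\pi(t) \equiv t \pmod 2$ for all $t$.
\item If $P_j$ is cyclic and $j$ is outer, then $K_j$ is generated by the reversal of $U_j$.
\item If $j = 1$ and $P_j = T_3$, or if $j = k$ and $P_j = T_1$, then $K_j$ is the translate of $\Aut \Gamma(P_j)$ to $B_j$.
\item In all other cases $K_j$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $K_j$ consists of the automorphisms of the block $B_j$ that fix its cut vertices. These are one endpoint of $B_j$ for outer $j$ and both endpoints for inner $j$. Statement (i) is now clear. An automorphism of a complete bipartite graph that has a fixed point preserves the sides, which gives (ii). In a cycle, the stabilizer of a vertex is generated by a reflection, and the pointwise stabilizer of the two adjacent vertices $v_{j-1}$ and $v_j$ is trivial. In an exceptional block both endpoints have degree $2$, and Fact~\ref{fact:T}(iii) applies.
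\end{proof}

\begin{definition}\label{def:chi}
Let $J$ be the set of indices $j$ that fall under case (ii) or (iii) of Lemma~\ref{lem:K}. For $j \in J$ and $\pi = \pi_1 \cdots \pi_k \in K$ with $\pi_i \in K_i$, define $\chi_j(\pi) \in \IF_2$ and $\eps_j \in S_n$ as follows.
\begin{itemize}
\item If $P_j$ is alternating, then $\chi_j(\pi) = 1$ if and only if $\pi_j$ is odd, and $\eps_j$ is the transposition of the two smallest points of $I_j$.
\item If $P_j$ is cyclic, then $\chi_j(\pi) = 1$ if and only if $\pi_j$ is nontrivial, and $\eps_j$ is the reversal of $I_j$.
\end{itemize}
Put $\chi := (\chi_j)_{j \in J} \colon K \to \IF_2^J$, and $\eps^x := \prod_{j \in J} \eps_j^{x_j}$ for $x \in \IF_2^J$.
\end{definition}

The map $\chi$ is a homomorphism. It is surjective because $\card{U_j} \geq 3$ for $j \in J$. The $\eps_j$ are involutions with disjoint supports that normalize $P$ and do not belong to it. So $x \mapsto P\eps^x$ is an injective homomorphism.

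\begin{lemma}\label{lem:phi}
For $\pi \in K$ we have $\varphi(\pi) = P \eps^{\chi(\pi)}$.
\end{lemma}

\begin{proof}
Both sides are homomorphisms, so we may assume that $\pi \in K_j$. Let $v$ be a cut vertex in $B_j$. Then $h_v$ maps $I_j$ onto $B_j \setminus \{v\}$, and $\del{\pi}{v} = h_v^{-1} \pi h_v$ is a copy of $\pi$ acting on $I_j$.

If $P_j$ is symmetric, this copy lies in $P$. If $P_j$ is alternating, it lies in $P$ or in $P\eps_j$ according to its parity. In case (iii) of Lemma~\ref{lem:K}, it is $\iota_n$ or $\eps_j$ according as $\pi$ is trivial or not. In case (iv), it normalizes $P$ by Proposition~\ref{prop:aut}, so it lies in $P$ by Fact~\ref{fact:T}(v).
\end{proof}

\begin{definition}
The sequence $P_1, \dots, P_k$ is \emph{palindromic} if $P_{k+1-j} = \delta_{n_j} P_j \delta_{n_j}$ for all $j$. It is \emph{twisted} if this holds for all inner $j$ and $(P_1, P_k)$ is $(T_1, T_2)$ or $(T_2, T_3)$. For $m \in \{n, n+1\}$, put
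\[
\rho_m := \begin{cases}
\delta_m, & \text{in the palindromic case,} \\
\nu^{(m)}_4 \, \delta_m \, \nu^{(m)}_4, & \text{in the twisted case.}
\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:rev}
The graph $\Gamma$ has a reversing automorphism if and only if the sequence $P_1, \dots, P_k$ is palindromic or twisted. In that case $\rho_{n+1}$ is such an automorphism, and $\varphi(\rho_{n+1}) = P \rho_n$.
\end{lemma}

\begin{proof}
Suppose that there is a reversing automorphism. Then $\Gamma(P_j) \cong \Gamma(P_{k+1-j})$ for all $j$. If $P_j$ is not exceptional, this gives $P_{k+1-j} = P_j = \delta_{n_j} P_j \delta_{n_j}$.

For exceptional blocks we use that an isomorphism maps centre to centre. The centre is the left endpoint for $T_1$, the right endpoint for $T_3$, and not an endpoint for $T_2$. If $j$ is inner, the left and right endpoints of $B_j$ go to the right and left endpoints of $B_{k+1-j}$, respectively. So $P_{k+1-j} = \delta_6 P_j \delta_6$. The right endpoint of $B_1$ goes to the left endpoint of $B_k$, so $P_1 = T_3$ if and only if $P_k = T_1$. If the outer blocks are exceptional, $(P_1, P_k)$ is thus one of
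\[
(T_3, T_1), \quad (T_1, T_3), \quad (T_2, T_2), \quad (T_1, T_2), \quad (T_2, T_3).
\]
Hence the sequence is palindromic or twisted.

Conversely, in the palindromic case $\delta_n P \delta_n = P$. So $\delta_{n+1}$ is a reversing automorphism, and its only pattern is $\delta_n$. In the twisted case, Fact~\ref{fact:T}(ii) shows that $\nu^{(n+1)}_4$ maps $\Gamma$ onto the graph of the sequence obtained by changing $P_1$ from $T_1$ to $T_2$ or from $T_2$ to $T_1$. The new sequence is palindromic, so $\rho_{n+1}$ is a reversing automorphism of $\Gamma$. Since $n \geq 12$, \eqref{eq:product} gives $\del{\rho_{n+1}}{5} = \rho_n$.
\end{proof}

We now attach two sets of binary words to $G$:
\[
C(G) := \{x \in \IF_2^J \mid \eps^x \in G\}, \qquad
C^*(G) := \{x \in \IF_2^J \mid \eps^x \rho_n \in G\}.
\]
If the sequence is neither palindromic nor twisted, we put $C^*(G) := \emptyset$. The set $C(G)$ is a linear code, that is, a subspace of $\IF_2^J$, and $C^*(G)$ is empty or a coset of it.

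Following \cite{Leh}, let $\Xi_m \leq S_m$ consist of the even permutations that preserve the set of odd numbers, together with the odd permutations that interchange the odd and the even numbers. Part (i) of the next theorem is contained in \cite{Leh}, and we reprove it for completeness.

\begin{theorem}\label{thm:first}
Let $G$ be any subgroup of $S_n$, and let $G^\circ = P_1 \oplus \dots \oplus P_k$ be its decomposition into basic groups.
\begin{enumerate}
\item If $k = 1$, then
\[
\Cp{n+1} G = \begin{cases}
S_{n+1}, & \text{if $P_1$ is symmetric,} \\
\Xi_{n+1}, & \text{if $P_1$ is alternating,} \\
D_{n+1}, & \text{if $P_1$ is cyclic and $\delta_n \in G$,} \\
Z_{n+1}, & \text{if $P_1$ is cyclic and $\delta_n \notin G$,} \\
\Aut \Gamma(P_1), & \text{if $P_1$ is exceptional.}
\end{cases}
\]
\item If $k \geq 2$, then
\[
\Cp{n+1} G = \chi^{-1}\bigl(C(G)\bigr) \, \cup \, \chi^{-1}\bigl(C^*(G)\bigr) \, \rho_{n+1},
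\]
where the second set is omitted if $C^*(G) = \emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:aut}.

(i) The symmetric case is clear. In the alternating case $G = A_n$, and the automorphisms of $\Gamma$ are the permutations that preserve or interchange the odd and the even numbers. Deleting the first entry of $\pi$ removes $\pi(1) - 1$ inversions. So an automorphism $\pi$ has $\del{\pi}{1} \in A_n$ exactly when $\pi \in \Xi_{n+1}$. In the cyclic case, $\Aut \Gamma = D_{n+1}$, $\varphi(\zeta_{n+1}) = P$ and $\varphi(\delta_{n+1}) = P\delta_n$. In the exceptional case, $\varphi$ is trivial by Fact~\ref{fact:T}(v).

(ii) Every automorphism has the form $\pi$ or $\pi \rho_{n+1}$ with $\pi \in K$. By Lemmas~\ref{lem:phi} and~\ref{lem:rev}, its image under $\varphi$ is $P\eps^{\chi(\pi)}$ or $P\eps^{\chi(\pi)}\rho_n$, respectively. The first coset lies in $G$ if and only if $\chi(\pi) \in C(G)$, and the second if and only if $\chi(\pi) \in C^*(G)$.
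\end{proof}

\begin{example}
Let $G$ consist of the members of $S_4 \oplus S_4 \oplus S_4$ whose three summands have the same parity. Enclosing $G$ between the trivial group and $S_4 \oplus S_4 \oplus S_4$ places $\Cp{13} G$ inside a group of order $3456$. We have $G^\circ = A_4 \oplus A_4 \oplus A_4$, $C(G) = \{000, 111\}$ and $C^*(G) = \emptyset$. Hence $\Cp{13} G$ is the group of order $8$ generated by
\[
(1 \; 3)(2 \; 4), \qquad (10 \; 12)(11 \; 13), \qquad (1 \; 3)(6 \; 8)(10 \; 12).
\]

The twisted case also occurs. The imprimitive group $G = \gen{T_1 \oplus T_2, \rho_{12}}$ does not contain $\delta_{12}$, yet $\Cp{13} G$ is generated by the reversing involution
\[
\rho_{13} = 10 \; 11 \; 12 \; 13 \; 9 \; 8 \; 7 \; 6 \; 5 \; 1 \; 2 \; 3 \; 4.
\]
\end{example}

\section{Closed groups and kernels}\label{sec:closed}

Different data in Theorem~\ref{thm:first} can lead to the same group. In this section we remove the redundancy. We assume throughout that $n \geq 4$.

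The objects $K_j$, $J$, $\chi$ and $\eps^x$ depend only on the sequence $P_1, \dots, P_k$. If the sequence is palindromic or twisted, then $J$ is invariant under $j \mapsto k+1-j$, and we define $\bar{x}_j := x_{k+1-j}$ for $x \in \IF_2^J$. Since $\rho_n$ agrees with $\delta_n$ on $I_j$ for each $j \in J$, we have
\begin{equation}\label{eq:bar}
\rho_n \eps^x \rho_n \in P \eps^{\bar{x}}.
\end{equation}

\begin{definition}\label{def:scheme}
A \emph{scheme} of degree $n$ is a tuple $\Sigma = (P_1, \dots, P_k; C, C^*)$, where $k \geq 2$, the $P_j$ are basic groups with degrees adding up to $n$, and the following conditions hold.
\begin{enumerate}[label=\upshape{(S\arabic*)}]
\item\label{S1} $C$ is a subspace of $\IF_2^J$. It does not contain the unit vector $e_j$ for any $j \in J$ such that $P_j$ is alternating or $P_j = Z_3$.
\item\label{S2} Either $C^* = \emptyset$, or the sequence is palindromic and $C^*$ is a coset of $C$ with $\overline{C^*} = C^*$.
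\end{enumerate}
The scheme is \emph{reduced} if, in addition, the following hold for every $j$.
\begin{enumerate}[label=\upshape{(R\arabic*)}]
\item\label{R1} If $n_j > 1$, then $K_j$ is nontrivial.
\item\label{R2} If $j \in J$ and $\card{K_j} = 2$, then $x_j = 1$ for some $x \in C \cup C^*$.
\end{enumerate}
With $P := P_1 \oplus \dots \oplus P_k$, we put
\[
G_\Sigma := \bigcup_{x \in C} P\eps^x \, \cup \bigcup_{x \in C^*} P\eps^x\delta_n, \qquad
H_\Sigma := \chi^{-1}(C) \cup \chi^{-1}(C^*) \, \delta_{n+1}.
\]
\end{definition}

By Lemma~\ref{lem:K}, condition \ref{R1} says that the inner summands are alternating or are symmetric of degree other than $2$, that $P_1 \notin \{T_1, T_2\}$, and that $P_k \notin \{T_2, T_3\}$. Condition \ref{R2} concerns the outer cyclic summands and the inner summands $A_4$. If $C^* \neq \emptyset$, then \ref{S2} implies $\overline{C} = C$.

\begin{lemma}\label{lem:scheme}
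For every scheme $\Sigma$, the set $G_\Sigma$ is a group with $G_\Sigma^\circ = P$, $C(G_\Sigma) = C$ and $C^*(G_\Sigma) = C^*$. Consequently $\Cp{n+1} G_\Sigma = H_\Sigma$.
\end{lemma}

\begin{proof}
The set $G_\Sigma$ is closed under products by \ref{S1}, \ref{S2} and \eqref{eq:bar}. We show that each of its interval cycles lies in $P$.

A member of $P\eps^x\delta_n$ with $x \in C^*$ interchanges $I_1$ and $I_k$, so it moves both $1$ and $n$. If it were an interval cycle, it would be $\zeta_n$. Then $2 \in I_k$, so $\card{I_1} = \card{I_k} = 1$ and $n = 2$, which is excluded.

An interval cycle in $P\eps^x$ preserves every $I_j$, so its support lies within one of them. If $x \neq 0$, this forces $x = e_j$ for some $j \in J$. By \ref{S1}, $P_j = Z_m$ with $m \geq 4$, and the cycle is a translate of a member of $D_m \setminus Z_m$. Being an involution, it is an adjacent transposition. But an adjacent transposition and $\zeta_m$ generate $S_m \neq D_m$. Hence $x = 0$, and $G_\Sigma^\circ = P$.

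The cosets in the definition of $G_\Sigma$ are distinct, and exactly those indexed by $C^*$ map $I_1$ to $I_k$. This gives $C(G_\Sigma) = C$ and $C^*(G_\Sigma) = C^*$. Now apply Theorem~\ref{thm:first}.
\end{proof}

\begin{lemma}\label{lem:reduce}
If $G \leq S_n$ and $G^\circ$ has at least two summands, then $\Cp{n+1} G = H_\Sigma$ for some reduced scheme $\Sigma$.
\end{lemma}

\begin{proof}
Start with the summands of $G^\circ$ and with $C := C(G)$, $C^* := C^*(G)$. Condition \ref{S1} holds. Indeed, if $P_j$ is alternating or equal to $Z_3$, then $\eps_j \in G$ would put all permutations of $I_j$ into $G$, and hence into $G^\circ$. If $x \in C^*$, then $(\eps^x \rho_n)^{-1} = \rho_n \eps^x \in P\eps^{\bar{x}}\rho_n$, so $\overline{C^*} = C^*$. Unless the sequence is twisted and $C^* \neq \emptyset$, we thus have a scheme $\Sigma$, and $H_\Sigma = \Cp{n+1} G$ by Theorem~\ref{thm:first}.

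Suppose that the sequence is twisted and $C^* \neq \emptyset$. Then $K_1$ and $K_k$ are trivial, and $\rho_{n+1} = \nu \lambda \delta_{n+1}$, where $\nu$ and $\lambda$ are the reversals of the first and of the last four points of $[n+1]$. Replace $P_1$ by $Z_4, S_1, S_1$ and $P_k$ by $S_1, S_1, Z_4$. The new outer factors of $K$ are $\gen{\nu}$ and $\gen{\lambda}$. In the two new coordinates, extend the words of $C$ by $0$ and the words of $C^*$ by $1$. The result is a scheme $\Sigma$ with $H_\Sigma = \Cp{n+1} G$.

Now let $j$ violate \ref{R1} or \ref{R2} in $\Sigma$. In either case every member of $\chi^{-1}(C \cup C^*)$ fixes $U_j$ pointwise. Replace each such $P_j$ by $n_j$ copies of $S_1$. If $j \in J$, also delete the coordinate $j$, which vanishes on $C \cup C^*$. This does not affect the other factors of $K$ or the set $H_\Sigma$. If $C^* \neq \emptyset$, the set of violating indices is invariant under $j \mapsto k+1-j$, so \ref{S2} is preserved. Condition \ref{S1} is preserved as well, and the new scheme is reduced.
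\end{proof}

\begin{lemma}\label{lem:kernel}
If $\Sigma$ is reduced, then $\gP{n} H_\Sigma = G_\Sigma$.
\end{lemma}

\begin{proof}
Put $F := \gP{n} H_\Sigma$. By Lemma~\ref{lem:scheme}, $F \leq G_\Sigma$. By Lemmas~\ref{lem:phi} and~\ref{lem:rev} and the surjectivity of $\chi$, the group $F$ meets every coset of $P$ in $G_\Sigma$. So it suffices to prove that $P \leq F$.

We have $H_\Sigma \leq \Cp{n+1} F \leq \Aut \Gamma(F)$. Hence the images of path edges under $H_\Sigma$ are edges of $\Gamma(F)$. Fix $j$ with $n_j > 1$. We find enough such edges inside $B_j$ to generate the $j$-th summand of $P$. Recall that $\ker \chi \leq H_\Sigma$, and that $U_j$ contains all points of $B_j$ other than the endpoints. Below, pairs not contained in $B_j$ are to be ignored.

Case 1: $P_j$ is symmetric. Then $\card{U_j} \geq 2$ by \ref{R1}. For $t, t+1 \in U_j$, the transposition $(t \; t+1) \in H_\Sigma$ maps path edges to $\{t-1, t+1\}$ and $\{t, t+2\}$. We obtain all pairs $\{u, u+2\} \subseteq B_j$. So $F$ contains all adjacent transpositions of $I_j$.

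Case 2: $P_j$ is alternating and $\card{U_j} \geq 4$. For $[t, t+3] \subseteq U_j$, the permutation $(t \; t+2)(t+1 \; t+3) \in H_\Sigma$ maps path edges to $\{t-1, t+2\}$, $\{t, t+3\}$ and $\{t+1, t+4\}$. We obtain all pairs $\{u, u+3\} \subseteq B_j$. So $F$ contains all interval cycles of length $3$ in $I_j$, and these generate the alternating group.

Case 3: $P_j$ is cyclic, or $P_j = A_4$ and $j$ is inner. By \ref{R1}, $j \in J$ and $K_j$ is generated by the reversal of $U_j$. By \ref{R2}, some $\pi \in K$ reverses $U_j$ and satisfies $\pi \in H_\Sigma$ or $\pi\delta_{n+1} \in H_\Sigma$. As $\delta_{n+1}$ permutes the path edges, $\pi$ maps path edges to edges of $\Gamma(F)$. Number the points of $B_j$ from $1$ to $n_j + 1$. We obtain the edge $\{1, n_j + 1\}$ in the cyclic case, and the edges $\{1,4\}$ and $\{2,5\}$ for $A_4$. The corresponding cycles generate $P_j$.

Case 4: $P_j$ is exceptional. By \ref{R1}, $K_j \leq H_\Sigma$ is the full automorphism group of the block. Fact~\ref{fact:T}(iv) supplies both chords.
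\end{proof}

\begin{theorem}\label{thm:closed}
Let $n \geq 4$. The first row of the following table lists the groups $\Cp{n+1} G$ with $G \leq S_n$, and the second row lists the groups $\gP{n} H$ with $H \leq S_{n+1}$. Neither list has repetitions, and the two entries of each column correspond under the Galois connection.
\[
\begin{array}{lcccccc}
\toprule
\text{\upshape closed group} & S_{n+1} & \Xi_{n+1} & D_{n+1} & Z_{n+1} & \Aut \Gamma(T_i) & H_\Sigma \\
\text{\upshape kernel} & S_n & A_n & D_n & Z_n & T_i & G_\Sigma \\
\bottomrule
\end{array}
\]
Here $\Sigma$ ranges over the reduced schemes of degree $n$, and the entries for $i = 1, 2, 3$ are present only when $n = 6$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:first}(i) and Lemma~\ref{lem:reduce}, every closed group appears in the first row. By Theorem~\ref{thm:first}(i) and Lemma~\ref{lem:scheme}, $\Cp{n+1}$ maps each lower entry to the entry above it. (We have $D_n^\circ = Z_n$, as in the proof of Lemma~\ref{lem:scheme}.)

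Conversely, $\gP{n}$ maps each upper entry to the entry below it. For $S_{n+1}$, $D_{n+1}$ and $Z_{n+1}$ this is clear from the patterns of the generators. For $H_\Sigma$ it is Lemma~\ref{lem:kernel}. For $\Xi_{n+1}$ and $\Aut \Gamma(T_i)$, Cases~2 and~4 of the proof of that lemma apply with $[n+1]$ in place of $B_j$ and $U_j$.

Finally, the lower entries are distinct. The groups $G_\Sigma$ are the only ones among them whose interval cycles generate an intransitive group, and $G_\Sigma$ determines $\Sigma$ by Lemma~\ref{lem:scheme}. Hence the upper entries are distinct too.
\end{proof}

\begin{corollary}\label{cor:count}
The number of groups of the form $\Cp{n+1} G$ with $G \leq S_n$ is $2^{n^2/64 + O(n)}$.
\end{corollary}

\begin{proof}
The space $\IF_2^r$ has $2^{r^2/4 + O(r)}$ subspaces. There are $2^{O(n)}$ sequences of basic groups of total degree $n$. Each has $\card{J} \leq n/4 + 1$, because $n_j \geq 4$ for all $j \in J$ apart from at most two indices with $n_j = 3$. For given $C$ there are at most $2^{\card{J}} + 1$ choices of $C^*$. This proves the upper bound.

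For the lower bound, take $r := \lfloor n/4 \rfloor \geq 2$ copies of $A_4$ followed by $n - 4r$ copies of $S_1$. Let $C^* = \emptyset$, and let $C$ be any subspace of the $(r-1)$-dimensional space of words of even weight. This is a scheme, so $\chi^{-1}(C)$ is closed by Lemma~\ref{lem:scheme}. Distinct subspaces give distinct groups.
\end{proof}

\section{Higher levels}\label{sec:higher}

\subsection{The groups}

In this section $n \geq 2$. Define the \emph{break set} of $G \leq S_n$ as
\[
X(G) := \{t \in [n-1] \mid (t \; t+1) \notin G\}.
\]
For $X \subseteq [n-1]$, let $Y_n(X)$ be generated by the transpositions $(t \; t+1)$ with $t \in [n-1] \setminus X$. This is a direct sum of symmetric groups, and $S_n^{a,b} = Y_n([a, n-b])$. We write $X + [0,i]$ for the union of the intervals $[t, t+i]$ with $t \in X$.

\begin{lemma}\label{lem:breaks}
For $G \leq S_n$ and $i \geq 0$, the break set of $\Cp{n+i} G$ is $X(G) + [0,i]$.
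\end{lemma}

\begin{proof}
The nonidentity $n$-patterns of $(t \; t+1) \in S_{n+i}$ are the transpositions $(u \; u+1)$ with $u \in [t-i, t] \cap [n-1]$.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $G \leq S_n$ and $H := \Cp{n+1} G$. If $\zeta_{[a,b]} \in H$, where $a < b$ and $[a,b] \neq [n+1]$, then $H$ contains every permutation of $[a,b]$.
\end{lemma}

\begin{proof}
Deleting the $a$-th entry of $\zeta_{[a,b]}$ shows that $\zeta_{[a,b-1]} \in G$. If $b \leq n$, deleting the last entry gives $\zeta_{[a,b]} \in G$. Then $\zeta_{[a,b-1]}^{-1} \zeta_{[a,b]} = (b-1 \; b) \in G$, so $G$ contains all permutations of $[a,b]$. If $a \geq 2$, deleting the first entry gives $\zeta_{[a-1,b-1]} \in G$. Then $\zeta_{[a-1,b-1]} \zeta_{[a,b-1]}^{-1} = (a-1 \; a) \in G$, so $G$ contains all permutations of $[a-1,b-1]$.

At least one of the two cases applies, and in every situation $X(G)$ is disjoint from $[a-1, b-1]$. By Lemma~\ref{lem:breaks}, $X(H)$ is disjoint from $[a,b-1]$.
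\end{proof}

\begin{theorem}\label{thm:higher}
Let $G$ be any subgroup of $S_n$, let $i \geq 2$, and put $X_i := X(G) + [0,i]$. Then
\[
\Cp{n+i} G = \begin{cases}
S_{n+i}, & \text{if $G = S_n$,} \\
D_{n+i}, & \text{if $G \neq S_n$, $\zeta_n \in G$ and $\delta_n \in G$,} \\
Z_{n+i}, & \text{if $G \neq S_n$, $\zeta_n \in G$ and $\delta_n \notin G$,} \\
\gen{Y_{n+i}(X_i), \delta_{n+i}}, & \text{if $\zeta_n \notin G$ and $\delta_n \in G$,} \\
Y_{n+i}(X_i), & \text{if $\zeta_n \notin G$ and $\delta_n \notin G$.}
\end{cases}
\]
\end{theorem}

\begin{proof}
The first case is trivial, so let $G \neq S_n$. Put $m := n+i-1$ and $H := \Cp{m} G$. By Fact~\ref{fact:basic}, $H \neq S_m$ and $\Cp{n+i} G = \Cp{m+1} H$. Also $H = \Cp{m} \Cp{m-1} G$, so Lemma~\ref{lem:fill} applies to $H$.

If $\zeta_n \in G$, then $\zeta_m \in H$, and so $H$ contains no adjacent transposition. By Lemma~\ref{lem:fill}, $H^\circ = Z_m$. The claim follows from Theorem~\ref{thm:first}(i) and Fact~\ref{fact:basic}(iii).

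If $\zeta_n \notin G$, then $\zeta_m \notin H$. By Lemma~\ref{lem:fill}, $H^\circ$ is generated by adjacent transpositions. It is thus a direct sum of at least two symmetric groups. So $J = \emptyset$, the sequence is not twisted, and $K$ is generated by adjacent transpositions. By Theorem~\ref{thm:first}(ii), $\Cp{m+1} H$ is $K$ or $K \cup K\delta_{m+1}$. It is therefore generated by the adjacent transpositions it contains, together with $\delta_{m+1}$ if it contains that permutation. Lemma~\ref{lem:breaks} and Fact~\ref{fact:basic}(iii) complete the proof.
\end{proof}

\begin{corollary}\label{cor:closed-higher}
Let $n \geq 4$ and $i \geq 2$. The groups $\Cp{n+i} G$ with $G \leq S_n$ are exactly the following:
\begin{enumerate}
\item $S_{n+i}$, $D_{n+i}$ and $Z_{n+i}$;
\item $Y_{n+i}(X)$, where $X \subseteq [n+i-1]$ is a nonempty union of intervals of cardinality $i+1$;
\item $\gen{Y_{n+i}(X), \delta_{n+i}}$, where $X$ is as in \textup{(ii)} and is invariant under $t \mapsto n+i-t$.
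\end{enumerate}
In particular, there are fewer than $2^{n+1}$ of them.
\end{corollary}

\begin{proof}
If $\delta_n \in G$, then $X(G)$ is invariant under $t \mapsto n-t$. So Theorem~\ref{thm:higher} yields only groups from the list. The groups in (i) arise from $S_n$, $D_n$ and $Z_n$.

Given $X$ as in (ii) or (iii), let $X' := \{t \mid [t,t+i] \subseteq X\} \subseteq [n-1]$, so that $X = X' + [0,i]$. Take $G := Y_n(X')$ or $G := \gen{Y_n(X'), \delta_n}$, respectively. This is the group $G_\Sigma$ of a scheme whose summands are all symmetric, so $G^\circ = Y_n(X')$ by Lemma~\ref{lem:scheme}. Hence $X(G) = X'$ and $\zeta_n \notin G$. Since $\delta_n \notin Y_n(X')$, Theorem~\ref{thm:higher} gives the required group. The count follows because $X'$ determines $X$.
\end{proof}

\subsection{The time to stability}

Let $L(G)$ be the largest difference between successive elements of $X(G)$, and put $L(G) := 1$ if $\card{X(G)} \leq 1$. When $L(G) \geq 2$, the group $G$ contains all permutations of an interval of $L(G)$ points inside $[2,n-1]$.

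\begin{theorem}\label{thm:speed}
Let $G \leq S_n$. If $L(G) \geq 3$, then $s(G) = L(G) - 1$. If $L(G) \leq 2$, then $s(G)$ is $0$ if $G$ is stable, $1$ if $G$ is not stable but the group given by Theorem~\textup{\ref{thm:first}} is, and $2$ otherwise.
\end{theorem}

\begin{proof}
The break set of a stable group of degree $m$ is an interval, possibly empty. Indeed, for a group containing $\zeta_m$ it is $\emptyset$ or $[m-1]$. For $S_m^{a,b}$ it is $[a, m-b]$. Adjoining $\delta_m$ to $S_m^{a,a}$ adds only permutations that move both $1$ and $m$, which leaves the break set unchanged if $m \geq 3$. The set $X(G) + [0,i]$ is an interval if and only if $i \geq L(G) - 1$. By Lemma~\ref{lem:breaks}, $s(G) \geq L(G) - 1$.

Conversely, let $i \geq \max(2, L(G) - 1)$. If $\zeta_n \in G$, then $\Cp{n+i} G$ is stable by Theorem~\ref{thm:higher}. Otherwise $X(G) \neq \emptyset$, and $X(G) + [0,i] = [a, n+i-b]$ with $a := \min X(G)$ and $b := n - \max X(G)$. If $\delta_n \in G$, then $a = b$. By Theorem~\ref{thm:higher}, $\Cp{n+i} G$ is $S_{n+i}^{a,b}$ or $\gen{S_{n+i}^{a,a}, \delta_{n+i}}$. Hence $s(G) \leq \max(2, L(G) - 1)$.
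\end{proof}

\section{Primitive groups}\label{sec:primitive}

For an interval $I$, let $D_I$ be generated by $\zeta_I$ and the reversal of $I$. Let $n \neq 6$, and let $G \leq S_n$ be primitive with $A_n \nleq G$ and $\zeta_n \notin G$. Lehtonen \cite[Theorem~9.11]{Leh} proved that $\Cp{n+1} G \nleq \gen{\delta_{n+1}}$ if and only if $G$ contains one of
\[
D_{[1,n-1]}, \qquad D_{[2,n]}, \qquad D_{[1,n-2]}, \qquad D_{[3,n]}.
\]
He asked which primitive groups, if any, do so. As he pointed out, the candidates are supplied by the following result, which rests on the classification of finite simple groups.

\begin{theorem}[{Jones \cite[Theorem~1.2]{Jon}}]\label{thm:Jones}
Let $G \leq S_n$ be primitive with $A_n \nleq G$. If $G$ contains an $(n-1)$-cycle, then up to permutation isomorphism one of the following holds:
\begin{enumerate}[label=\upshape{(\alph*)}]
\item $\mathit{AGL}_d(q) \leq G \leq \mathit{A\Gamma L}_d(q)$ and $n = q^d$;
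\item $G$ is $\PSL_2(p)$ or $\PGL_2(p)$, and $n = p+1$ with $p \geq 5$ prime;
\item $G$ is $M_{11}$ or $M_{12}$ with $n = 12$, or $M_{24}$ with $n = 24$.
\end{enumerate}
If $G$ contains an $(n-2)$-cycle, then $\PGL_2(q) \leq G \leq \mathit{P\Gamma L}_2(q)$ and $n = q+1$ for a prime power $q$.
\end{theorem}

\begin{lemma}\label{lem:Singer}
Let $V$ be a vector space of order $p^e > 1$ over the prime field $\IF_p$. Suppose that $c \in \mathit{GL}(V)$ permutes the nonzero vectors in a single cycle and is conjugate in $\mathit{GL}(V)$ to $c^{-1}$. Then $p^e \leq 4$.
\end{lemma}

\begin{proof}
The space $V$ is a faithful simple module over the commutative ring $\IF_p[c]$. So this ring is a field of order $p^e$, in which $c$ has multiplicative order $p^e - 1$. The conjugating element induces an automorphism of the field, whence $c^{-1} = c^{p^f}$ for some $0 \leq f < e$. Thus $p^e - 1 \leq p^{e-1} + 1$, which forces $p^e \leq 4$.
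\end{proof}

For a prime $p$, we identify $[p+1]$ with the projective line over $\IF_p$ by sending $t \in [p]$ to its residue and $p+1$ to $\infty$. This makes $\PSL_2(p)$ and $\PGL_2(p)$ specific subgroups of $S_{p+1}$.

\begin{theorem}\label{thm:primitive}
Let $G \leq S_n$ be primitive with $A_n \nleq G$.
\begin{enumerate}
\item $G$ contains neither $D_{[1,n-2]}$ nor $D_{[3,n]}$.
\item $G$ contains $D_{[1,n-1]}$ if and only if $n = p+1$ for a prime $p \geq 5$ and either $G = \PGL_2(p)$, or $G = \PSL_2(p)$ and $p \equiv 1 \pmod 4$.
\item $G$ contains $D_{[2,n]}$ if and only if $\delta_n G \delta_n$ is one of the groups in \textup{(ii)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Primitive groups of degree at most $4$ contain the alternating group, so $n \geq 5$.

(i) Suppose otherwise. By Theorem~\ref{thm:Jones}, $\PGL_2(q) \leq G \leq \mathit{P\Gamma L}_2(q)$ up to permutation isomorphism. By double transitivity we may assume that the two points fixed by the dihedral group are $0$ and $\infty$. This group then acts on $\IF_q$ by additive maps, and Lemma~\ref{lem:Singer} gives $q \leq 4$. So $n = 5$ and $G \geq \PGL_2(4) = A_5$, a contradiction.

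(ii) Suppose that $D_{[1,n-1]} \leq G$, and consider the cases of Theorem~\ref{thm:Jones}. In case (a) we may take the fixed point to be the zero vector. The dihedral group then acts by additive maps, and Lemma~\ref{lem:Singer} gives $n \leq 4$, a contradiction. In case (c) the reversal of $[1,n-1]$ is a product of $5$ or $11$ transpositions. This is impossible, since a nonabelian simple permutation group has no odd element.

In case (b), all elements of order $p$ in $\PGL_2(p)$ are conjugate to $x \mapsto x+1$. So we may choose the bijection between $[p+1]$ and the projective line in such a way that $\zeta_{[1,p]}$ becomes $x \mapsto x+1$. After a translation, this bijection is the one fixed above. The reversal of $[1,p]$ is then $x \mapsto 1-x$. This map lies in $\PGL_2(p)$, and it lies in $\PSL_2(p)$ if and only if $-1$ is a square modulo $p$. Both implications follow.

(iii) Conjugate by $\delta_n$.
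\end{proof}

Thus, for $n \neq 6$, the primitive groups with $A_n \nleq G$, $\zeta_n \notin G$ and $\Cp{n+1} G \nleq \gen{\delta_{n+1}}$ are exactly those in parts (ii) and (iii). (None of these contains $\zeta_n$, for it would then contain a transposition.) In particular, such groups exist only when $n-1$ is prime.

\section{Concluding remarks}\label{sec:concluding}

Theorems~\ref{thm:first} and~\ref{thm:higher} give every term of \eqref{eq:seq} for every permutation group. A sequence of groups $G_n \leq S_n$ is the level sequence of a group class exactly when $G_{n+1} \leq \Cp{n+1} G_n$ for all $n$. So Theorem~\ref{thm:first} also describes all group classes recursively, with no assumption of transitivity: each level is an arbitrary subgroup of an explicit group determined by the preceding level. We have not considered sets of patterns that do not form a group.

We end with the best possible form of Theorem~\ref{thm:Leh}.

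\begin{corollary}\label{cor:sharp}
Let $n \geq 5$.
\begin{enumerate}
\item The maximum of $s(G)$ over all $G \leq S_n$ is $n-3$, and it is attained by an intransitive group.
\item If $n$ is composite with largest proper divisor $p$, then the maximum of $s(G)$ over all transitive $G \leq S_n$ is $p-1$, and it is attained by an imprimitive group not containing $\zeta_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) We always have $L(G) \leq n-2$, with equality for $S_1 \oplus S_{n-2} \oplus S_1$. As $n - 2 \geq 3$, Theorem~\ref{thm:speed} gives the claim.

(ii) Here $p \geq 3$. Let $G \neq S_n$ be transitive. The relation ``$x = y$ or $(x \; y) \in G$'' is a $G$-invariant equivalence relation with at least two classes. Its classes have a common size, which is at most $p$. Hence $L(G) \leq p$, and $s(G) \leq p-1$ by Theorem~\ref{thm:speed}.

For equality, partition $[n]$ into blocks of size $p$, one of which is $[2,p+1]$, and let $G$ be the group of all permutations preserving this partition. Then $1$ and $p+1$ are successive elements of $X(G)$, so $L(G) = p$ and $s(G) = p-1$. The group is imprimitive. It does not contain $\zeta_n$, because it contains an adjacent transposition and differs from $S_n$.
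\end{proof}

\begin{thebibliography}{9}

\bibitem{Arc}
A. F. Archer,
A modern treatment of the 15 puzzle,
\textit{Amer. Math. Monthly} \textbf{106} (1999) 793--799.

\bibitem{AtkBea}
M. D. Atkinson, R. Beals,
Permutation involvement and groups,
\textit{Q. J. Math.} \textbf{52} (2001) 415--421.

\bibitem{BCS}
M. Barnabei, N. Castronuovo, M. Silimbani,
Groups generated by pattern avoiding permutations,
arXiv:2402.03107.

\bibitem{Jon}
G. A. Jones,
Primitive permutation groups containing a cycle,
\textit{Bull. Aust. Math. Soc.} \textbf{89} (2014) 159--165; arXiv:1209.5169.

\bibitem{Kar}
M. Karpilovskij,
Composability of permutation classes,
arXiv:1703.03487.

\bibitem{Leh}
E. Lehtonen,
Permutation groups arising from pattern involvement,
\textit{J. Algebraic Combin.} \textbf{52} (2020) 251--298. Results are cited by their numbers in arXiv:1605.05571.

\bibitem{LehPos}
E. Lehtonen, R. P\"oschel,
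Permutation groups, pattern involvement, and Galois connections,
\textit{Acta Sci. Math. (Szeged)} \textbf{83} (2017) 355--375; arXiv:1605.04516.

\bibitem{Wil}
R. M. Wilson,
Graph puzzles, homotopy, and the alternating group,
\textit{J. Combin. Theory Ser. B} \textbf{16} (1974) 86--96.

\end{thebibliography}

\end{document}
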